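\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\A{\mathcal A}
\def\Z{\mathcal Z}
\def\Hn{\mathcal H^n}
\def\M{\mathbf M}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Min-max hypersurfaces with free boundary: a short proof]{A short proof of Wang's theorem on min-max hypersurfaces in manifolds with convex boundary and $\mathrm{Ric}\geq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Z. Wang proved that if $M^{n+1}$, $2\leq n\leq 6$, is compact and orientable, with $\ric\geq0$ and strictly convex boundary, then its one-parameter min-max hypersurface is orientable, has multiplicity one and index one, and has least area among orientable free boundary minimal hypersurfaces. We give a short proof, in which all comparison sweepouts are explicit and no catenoid estimate is needed.
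\end{abstract}

\maketitle

\section{Introduction}
The min-max method begun by Almgren \cite{Alm} produces a minimal hypersurface from the one-parameter families that sweep out a manifold. By itself it does not determine the multiplicity, the orientability or the Morse index of that hypersurface. For manifolds with convex boundary and non-negative Ricci curvature, all three were determined by Z. Wang \cite[Theorem 1.1]{Wan}. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}\label{main thm}
Suppose that $(M^{n+1},\partial M,g)$ is compact, connected and orientable, that $\ric\geq0$, that $\partial M$ is convex, and that $2\leq n\leq6$. Then every min-max minimal hypersurface corresponding to the fundamental class $[M]$ is connected and orientable, and has multiplicity one and index one. No embedded orientable free boundary minimal hypersurface has smaller area.
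\end{theorem}

\begin{rmk}
As in \cite{Wan}, convex means that $\partial M$ is non-empty and has positive definite second fundamental form, and the min-max hypersurfaces are those of the Almgren--Pitts theory of Li--Zhou \cite{LZ}, recalled in Section \ref{setting}.
\end{rmk}

\begin{rmk}
We quote the general theory of \cite{LZ}, which involves no curvature assumption, two basic facts from Fraser--Li \cite{FL} (Lemma \ref{FL}), and textbook results of Riemannian geometry and geometric measure theory. No result of \cite{Wan} is used.
\end{rmk}

\vspace{0.5em}
In closed manifolds, the regularity of min-max hypersurfaces is due to Pitts \cite{Pit} and Schoen--Simon \cite{SS}. The closed counterpart of Theorem \ref{main thm}, for $\ric>0$, comes from the work of Marques--Neves \cite{MN12}, Zhou \cite{Zho,Zho17}, Ketover--Marques--Neves \cite{KMN} and Ram\'irez-Luna \cite{Ram}. There the double of a non-orientable hypersurface is excluded by opening a neck between two parallel sheets. For $n=2$ this requires the catenoid estimate of \cite{KMN}, which controls area uniformly as the neck degenerates. Bellettini \cite{Bel} proved multiplicity one for the Allen--Cahn construction.

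Wang's proof follows \cite{Zho} and \cite{KMN}. He derives two new variation formulas and uses them to foliate a neighborhood of a minimal hypersurface. He extends the foliation to a sweepout by contradiction, adapting the min-max theory of De Lellis--Ramic \cite{DR} to a domain with a barrier and applying the Frankel property. He shows that non-orientable components have even multiplicity by means of White's theorem \cite{Whi}. Finally, he excludes multiplicity two with necks in a double cover of $M$, treating $n=2$ and $n\geq3$ separately. Later, Guang--Li--Wang--Zhou \cite{GLWZ} obtained general index bounds, and Sun--Wang--Zhou \cite{SWZ} obtained multiplicity one for generic metrics. These results rest on a deformation theorem and on min-max theory for prescribed mean curvature, respectively, and we do not use them.

\vspace{0.5em}
Our argument runs as follows. Let $\Sigma$ be any connected free boundary minimal hypersurface. To a function $u$ on $\Sigma$, either small or constant, we attach the set of points whose distance from $\Sigma$ is less than $u$. A path of functions then gives a sweepout. With the signed distance, the constants from $-D$ to $D$, for $D$ large, show that the width is at most $\area(\Sigma)$. If the index is at least two, the broken line
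\[
-D\ \to\ -\epsilon\ \to\ \epsilon\psi\ \to\ \epsilon\ \to\ D,
\]
where $\psi$ is a second unstable direction, makes the inequality strict. With the unsigned distance, the broken line
\[
0\ \to\ \epsilon\varphi\ \to\ \epsilon\ \to\ D,
\]
where $\varphi$ is one fixed cut-off function vanishing on a small ball, shows that the width is less than $2\area(\Sigma)$. Each path lies in a two-dimensional space of smooth functions, so the ordinary second variation formula controls it near $\Sigma$. The last inequality gives connectedness and multiplicity one at once. Orientability is proved only afterwards, when Allard's theorem is enough for it.

Several ingredients are borrowed. Sweeping out by level sets of the distance, with the Heintze--Karcher comparison \cite{HK}, is the method of \cite{Zho17} in the closed case, and the detour through $\psi$ is the index argument of \cite{MN12,Zho}. The logarithmic cut-off, and the observation that a hole saves a definite amount of area, are in \cite{KMN}. Keeping the hole fixed, pushing the sheets apart and then filling the hole is Bellettini's scheme \cite{Bel}. He fills the hole by raising a density, which is possible for Allen--Cahn functions, and for boundaries he suggests closing a neck as in \cite{KMN}. Our observation is that one may simply lift the two sheets off the hole. The area jumps, but the discretization theorem allows this, and no degenerating neck has to be estimated. The orientability proof keeps the outline of \cite[Proposition 6.1]{Zho}, with a single test vector field identifying the replacement.

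\vspace{0.5em}
Section \ref{prelim} contains two area estimates, and Section \ref{construction} builds the sweepouts. Section \ref{setting} recalls the Almgren--Pitts setting, and Section \ref{discretization} places our sweepouts in it. Section \ref{orientation} treats multiplicity and orientation, and Section \ref{main proof} concludes.

\section{Preliminaries}\label{prelim}
Throughout, $M$ is as in Theorem \ref{main thm}, with a fixed orientation, and is regarded as a domain in a closed Riemannian manifold $\tilde M$. By strict convexity, a geodesic tangent to $\partial M$ leaves $M$ immediately. Also $M$ is locally convex in $\tilde M$, so shortest paths in $M$ are geodesics. Distances are measured in $M$, and $\area=\Hn$.

In Sections \ref{prelim} and \ref{construction}, $\Sigma$ is any compact, connected, embedded free boundary minimal hypersurface. The maximum principle gives $\Sigma\cap\partial M=\partial\Sigma$.

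\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{FL}}]\label{FL}
The manifold $M$ contains no closed embedded minimal hypersurface, and $H_n(M,\partial M;\mathbb Z)=0$. In particular $\partial\Sigma\neq\emptyset$, and if $\Sigma$ is orientable, then it separates $M$ into two components.
\end{lemma}

Let $A$ and $h>0$ be the second fundamental forms of $\Sigma$ and $\partial M$. For functions on $\Sigma$ put
\[
Q(u,v)=\int_\Sigma\Big(\langle\nabla u,\nabla v\rangle-\big(|A|^2+\ric(\nu,\nu)\big)uv\Big)-\int_{\partial\Sigma}h(\nu,\nu)\,uv .
\]
The sign of the unit normal $\nu$ plays no role, so $Q$ is defined even if $\Sigma$ is non-orientable. For orientable $\Sigma$, the Morse index is the index of $Q$. Since $\partial\Sigma\neq\emptyset$,
\begin{equation}\label{unstable}
Q(1,1)<0 .
\end{equation}

\subsection{The Distance Function}
\begin{lemma}\label{foot}
A shortest path $\gamma$ from $\Sigma$ to a point of $M\setminus\Sigma$ starts in $\Sigma\setminus\partial\Sigma$, and is therefore orthogonal to $\Sigma$.
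\end{lemma}
\begin{proof}
Suppose $\gamma(0)\in\partial\Sigma$, and let $\eta$ be the inward unit normal of $\partial M$ there. The geodesic $\gamma$ stays in $M$, so $\langle\gamma'(0),\eta\rangle>0$. By the free boundary condition, $\eta$ is tangent to $\Sigma$ and points into $\Sigma$. Moving $\gamma(0)$ along $\Sigma$ in the direction $\eta$ shortens $\gamma$, a contradiction.
\end{proof}

We treat two settings together, indexed by the number $m$ of sheets.
\begin{itemize}
\item $m=1$: $\Sigma$ is orientable, $\rho$ is the signed distance from $\Sigma$, and $N$ is the set of unit normals of $\Sigma$ pointing to the positive side.
\item $m=2$: $\Sigma$ is arbitrary, $\rho=\dist(\cdot,\Sigma)$, and $N$ is the set of all unit normals of $\Sigma$.
\end{itemize}
In both, $N$ is an $m$-sheeted cover of $\Sigma$, and we give it the lifted metric. For $u\in C^\infty(\Sigma)$ define
\[
E_u:N\to\tilde M,\qquad E_u(\nu)=\exp_x\big(u(x)\nu\big),
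\]
where $x$ is the base point of $\nu$. We write $JE_u$ for the Jacobian of this map.

For each $y\in M$ choose a nearest point $\pi(y)\in\Sigma$. By Lemma \ref{foot},
\begin{equation}\label{polar}
y=\exp_{\pi(y)}\big(\rho(y)\nu\big)\quad\text{for some $\nu\in N$ based at $\pi(y)$.}
\end{equation}
Extend $\Sigma$ slightly across $\partial M$ to a compact hypersurface $\tilde\Sigma$ with $\tilde\Sigma\cap M=\Sigma$. Fix $a>0$ such that the normal exponential map of $\tilde\Sigma$ embeds the vectors of length less than $a$. By \eqref{polar}, on $\{|\rho|<a\}$ the map $\pi$ agrees with the projection of this tube onto $\tilde\Sigma$. In particular it is continuous there.

\subsection{Two Area Estimates}
The first estimate concerns small graphs. Let
\[
\A(u)=\int_{E_u^{-1}(M)}JE_u
\]
be the area, with multiplicity, of the part of $E_u(N)$ inside $M$.

\begin{lemma}\label{near}
On any finite-dimensional subspace of $C^\infty(\Sigma)$, the function $\A$ is smooth near $0$, and
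\[
\A(u)=m\area(\Sigma)+\frac m2\,Q(u,u)+o(\|u\|^2).
\]
\end{lemma}
\begin{proof}
Extend a basis of the subspace to $\tilde\Sigma$ and form the graphs over $\tilde\Sigma$. For small $u$ they are transverse to $\partial M$, so their parts inside $M$ depend smoothly on $u$. These parts lie in $\{|\rho|<a\}$, hence over $\Sigma$, so their area is $\A(u)$. They form a variation of the free boundary minimal immersion $N\to M$, with boundary on $\partial M$ and normal velocity $u$. The first variation vanishes, and the usual second variation formula (see \cite[\S2]{FL}) gives the Hessian $mQ$.
\end{proof}

The second estimate concerns all the other level sets of $\rho$.

\begin{lemma}\label{far}
For every $\epsilon>0$,
\[
\sup_{|t|\geq\epsilon}\area(\{\rho=t\})<m\area(\Sigma).
\]
\end{lemma}
\begin{proof}
We take $t>0$. The negative level sets are handled in the same way if $m=1$, and are empty if $m=2$. Let $N_t$ be the set of $\nu\in N$ for which $\exp(s\nu)$, $0\leq s\leq t$, is a shortest path in $M$ from $\Sigma$ to its end point. These sets are compact and shrink as $t$ grows. By Lemma \ref{foot}, $\{\rho=t\}=E_t(N_t)$, and $N_t$ misses the non-empty set $\partial N$. Hence $\area(N_\epsilon)<\area(N)=m\area(\Sigma)$.

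Let $\nu\in N_t$. Before time $t$, its geodesic lies in the interior of $M$ and has no focal point. The mean curvature $H(s)=\partial_s\log JE_s(\nu)$ of the parallel hypersurfaces along it satisfies $H(0)=0$ and
\[
H'(s)=-|A_s|^2-\ric(\partial_s,\partial_s)\leq0,
\]
where $A_s$ is their second fundamental form. Thus $JE_t\leq1$ on $N_t$. For $t\geq\epsilon$, the area formula gives $\area(\{\rho=t\})\leq\area(N_t)\leq\area(N_\epsilon)$.
\end{proof}

\section{Construction of explicit sweepouts}\label{construction}
\subsection{Sweepouts from Paths of Functions}
For a relatively open set $\Omega\subseteq M$, we write $\partial\Omega$ for its topological boundary in the space $M$.

\begin{definition}\label{sweepout}
A \emph{sweepout} is a family $\{\Omega_t\}_{t\in[0,1]}$ of relatively open subsets of $M$ such that
\begin{enumerate}
\item $\Omega_0=\emptyset$, $\Omega_1=M$, and $t\mapsto\mathbf 1_{\Omega_t}$ is continuous in $L^1(M)$;
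\item $\sup_t\area(\partial\Omega_t)<\infty$;
\item $\sup_{t,p}\area(\partial\Omega_t\cap B_r(p))\to0$ as $r\to0$.
\end{enumerate}
Let $W$ be the infimum of $\sup_t\area(\partial\Omega_t)$ over all sweepouts.
\end{definition}

The area is not required to be continuous in $t$.

Call $u\in C^\infty(\Sigma)$ a \emph{height} if $u$ is constant or $|u|<a$. When $m=2$ we also require $u\geq0$. For a height $u$ put
\[
\Omega(u)=\{y\in M:\rho(y)<u(\pi(y))\}.
\]
This set is open and does not depend on the choice of $\pi$ on $\{|\rho|\geq a\}$. By \eqref{polar},
\begin{equation}\label{frontier}
\partial\Omega(u)\subseteq\{\rho=u\circ\pi\}\subseteq E_u(N)\cap M,
\qquad\text{so}\qquad \area(\partial\Omega(u))\leq\A(u).
\end{equation}

\begin{lemma}\label{path}
Let $\{u_t\}_{t\in[0,1]}$ be a path of heights, continuous in $C^1(\Sigma)$, with $\Omega(u_0)=\emptyset$ and $\Omega(u_1)=M$. Then $\{\Omega(u_t)\}$ is a sweepout.
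\end{lemma}
\begin{proof}
As $s\to t$, we have $\mathbf 1_{\Omega(u_s)}\to\mathbf 1_{\Omega(u_t)}$ pointwise outside $\{\rho=u_t\circ\pi\}$. This set has zero volume by \eqref{frontier}, which proves (1).

Let $\mu_t$ be the push-forward of the measure $JE_{u_t}\,d\Hn$ under $E_{u_t}$. These finite measures on $\tilde M$ are weakly continuous in $t$. By the area formula and \eqref{frontier}, $\mu_t$ has no atoms and $\mu_t\geq\Hn\llcorner\partial\Omega(u_t)$. This gives (2). If (3) failed, we would have $\mu_{t_j}(B_{r_j}(p_j))\geq c>0$ with $r_j\to0$, $t_j\to t$ and $p_j\to p$. Then $\mu_t$ would have an atom at $p$.
\end{proof}

Fix a constant $D>\max\{a,\operatorname{diam}M\}$. We write $u\to v$ for the straight segment from $u$ to $v$ in $C^\infty(\Sigma)$.

\subsection{Orientable Case}
\begin{proposition}\label{one sheet}
If $\Sigma$ is orientable, then $W\leq\area(\Sigma)$. The inequality is strict if $\Sigma$ has index at least two.
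\end{proposition}
\begin{proof}
Take $m=1$. By Lemmas \ref{far} and \ref{path}, the path of constants $-D\to D$ gives $W\leq\area(\Sigma)$.

Suppose that $Q$ is negative definite on a two-dimensional space, and choose $\psi\neq0$ in it with $Q(1,\psi)=0$. By \eqref{unstable}, the functions $1$ and $\psi$ span a plane on which $Q$ is negative definite. By Lemma \ref{near}, $\A(u)<\area(\Sigma)$ for all small $u\neq0$ in this plane. For small $\epsilon>0$, consider the path
\[
-D\ \to\ -\epsilon\ \to\ \epsilon\psi\ \to\ \epsilon\ \to\ D .
\]
The two middle segments avoid $0$, so the maximum of $\A$ on them is less than $\area(\Sigma)$. Applying \eqref{frontier} on these segments and Lemma \ref{far} on the other two, we get $W<\area(\Sigma)$.
\end{proof}

\subsection{General Case}
\begin{proposition}\label{two sheets}
Whether or not $\Sigma$ is orientable, $W<2\area(\Sigma)$.
\end{proposition}
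\begin{proof}
Take $m=2$. Since $n\geq2$, a point of $\Sigma$ has zero capacity. That is, the logarithmic cut-off gives smooth functions $\varphi:\Sigma\to[0,1]$, each vanishing on some open ball $B\subset\Sigma$, that are arbitrarily close to $1$ in $W^{1,2}(\Sigma)$. By \eqref{unstable} we can fix one for which $Q(v,v)<0$ for all $v$ on the segment $\varphi\to1$. Lemma \ref{near}, applied to the span of $1$ and $\varphi$, gives $\epsilon\in(0,a)$ such that
\begin{equation}\label{triangle}
\A(tv)<2\area(\Sigma)\qquad\text{for all such $v$ and all $0<t\leq\epsilon$.}
\end{equation}
Since $\Omega(0)=\emptyset$, Lemma \ref{path} applies to the path
\[
0\ \to\ \epsilon\varphi\ \to\ \epsilon\ \to\ D .
\]

On the first segment $u$ vanishes on $B$. So $\Omega(u)$, and hence $\partial\Omega(u)$, misses the open set $\pi^{-1}(B)\cap\{\rho<a\}$. The two sheets over $B$ are nevertheless counted in $\A(u)$. Therefore
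\[
\area(\partial\Omega(u))\leq\A(u)-2\area(B)\leq2\area(\Sigma)-2\area(B).
\]
On the second segment, $\area(\partial\Omega(u))$ is at most the maximum of $\A$ on that segment, which is less than $2\area(\Sigma)$ by \eqref{triangle}. On the third segment Lemma \ref{far} applies.
\end{proof}

\section{The Almgren--Pitts setting}\label{setting}
We recall what we need from \cite[\S\S3--5]{LZ}. The space $\Z_n(M,\partial M)$ of relative cycles consists of the integer rectifiable $n$-currents in $M$ with boundary supported in $\partial M$, modulo those supported in $\partial M$. We identify each class with its representative that has no mass on $\partial M$. We write $\M$ for the mass, $\mathcal F$ for the relative flat norm, $|T|$ for the varifold of a cycle $T$, and $[\Sigma]$ for the multiplicity one varifold of a hypersurface $\Sigma$.

A \emph{filling} of $T$ is an integral $(n+1)$-current in $M$ whose boundary equals $T$ in the interior of $M$. By the isoperimetric lemmas of \cite[\S3]{LZ}, a cycle $T$ of small flat norm has a filling of mass at most $C_M\mathcal F(T)$. By the constancy theorem, two fillings differ by an integer multiple of $\llbracket M\rrbracket$. So the filling of small mass is unique.

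A \emph{$(1,\M)$-homotopy sequence} is a sequence of maps $\phi_i$ from finer and finer grids $3^{-k_i}\mathbb Z\cap[0,1]$ to $\Z_n(M,\partial M)$. The maps vanish at $0$ and $1$ and have uniformly bounded mass. Consecutive maps are joined by discrete homotopies, fixed at the end points, in which the values at adjacent vertices differ in mass norm by $o(1)$ as $i\to\infty$. Almgren's isomorphism \cite{Alm} identifies the homotopy classes of such sequences with $H_{n+1}(M,\partial M;\mathbb Z)$. It is computed, for large $i$, by adding the small fillings of $\phi_i(y)-\phi_i(x)$ over all adjacent grid points $x<y$. Let $\Pi_M$ be the class corresponding to $[M]$. Its width is
\[
\mathbf L(\Pi_M)=\inf_{\{\phi_i\}\in\Pi_M}\mathbf L(\{\phi_i\}),\qquad
\mathbf L(\{\phi_i\})=\limsup_{i\to\infty}\max_x\M(\phi_i(x)).
\]

\begin{definition}[{\cite[Definition 3.18]{LZ}}]\label{am}
A \emph{$\delta$-chain from $T$ in a set $U$} is a finite sequence of relative cycles $T=T^0,T^1,\dots,T^l$ with
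\[
\operatorname{spt}(T^j-T)\subseteq U,\qquad \mathcal F(T^j-T^{j-1})\leq\delta,\qquad \M(T^j)\leq\M(T)+\delta .
\]
A varifold $V$ is \emph{almost minimizing} in a relatively open set $U$ if there are positive numbers $\epsilon_i,\delta_i\to0$ and relative cycles $T_i$ such that $|T_i|\to V$ on $M$, and every $\delta_i$-chain from $T_i$ in $U$ ends with mass at least $\M(T_i)-\epsilon_i$.
\end{definition}

This property passes to open subsets of $U$.

\begin{theorem}[{\cite[Theorems 4.21 and 5.2]{LZ}}]\label{minmax}
There is a varifold $V$ of mass $\mathbf L(\Pi_M)>0$ that is stationary with free boundary and almost minimizing in all sufficiently small annuli about each point. Any such $V$ is a finite sum $\sum_jk_j[\Sigma_j]$, where the $k_j$ are positive integers and the $\Sigma_j$ are smooth, compact, connected, embedded free boundary minimal hypersurfaces.
\end{theorem}

These varifolds $V$ are the min-max minimal hypersurfaces of Theorem \ref{main thm}.

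\section{Discretization}\label{discretization}
The following is the one-parameter case of the Li--Zhou version of the discretization theorem of Marques--Neves \cite{MN14}.

\begin{theorem}[{\cite[Theorem 4.12]{LZ}}]\label{discrete}
Let $\Phi:[0,1]\to\Z_n(M,\partial M)$ be $\mathcal F$-continuous, with $\Phi(0)=\Phi(1)=0$. Suppose that $\sup_t\M(\Phi(t))<\infty$ and that $\sup_{t,p}\|\Phi(t)\|(B_r(p))\to0$ as $r\to0$. Then there is a $(1,\M)$-homotopy sequence $\{\phi_i\}$ with
\[
\max_x\mathcal F(\phi_i(x)-\Phi(x))\to0,\qquad \mathbf L(\{\phi_i\})\leq\sup_t\M(\Phi(t)).
\]
\end{theorem}

\begin{lemma}[cf.\ {\cite[Theorem 5.8]{Zho}}]\label{width}
$\mathbf L(\Pi_M)\leq W$.
\end{lemma}
\begin{proof}
Let $\{\Omega_t\}$ be a sweepout. Since $\area(\partial\Omega_t)<\infty$, the set $\Omega_t$ has finite perimeter, and the relative cycle $\Phi(t)$ defined by $\partial\llbracket\Omega_t\rrbracket$ satisfies $\|\Phi(t)\|\leq\Hn\llcorner\partial\Omega_t$; see \cite[Proposition 3.62]{AFP}. So Theorem \ref{discrete} applies, and it remains to check that $\{\phi_i\}\in\Pi_M$.

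For large $i$ and each grid point $x$, let $R_x$ be the small filling of $\phi_i(x)-\Phi(x)$. Then $C_x=\llbracket\Omega_x\rrbracket+R_x$ is a filling of $\phi_i(x)$, with $C_0=0$ and $C_1=\llbracket M\rrbracket$. For adjacent $x<y$, the mass of $C_y-C_x$ tends to zero uniformly as $i\to\infty$. Hence $C_y-C_x$ is the small filling of $\phi_i(y)-\phi_i(x)$. These differences add up to $\llbracket M\rrbracket$.
\end{proof}

\section{Multiplicity and orientation}\label{orientation}
\subsection{Multiplicity}
\begin{proposition}\label{mult one}
Every varifold $V$ as in Theorem \ref{minmax} equals $[\Sigma]$ for a connected free boundary minimal hypersurface $\Sigma$.
\end{proposition}
\begin{proof}
By Lemma \ref{width} and Proposition \ref{two sheets},
\[
\sum_jk_j\area(\Sigma_j)=\mathbf L(\Pi_M)\leq W<2\min_j\area(\Sigma_j).
\]
Hence $\sum_jk_j=1$.
\end{proof}

\subsection{Orientation}
We will replace the cycles of Definition \ref{am} by cycles that are stationary in a small ball. The next lemma serves to show that this does not change their limit. It is a weighted local variant of the Hessian estimate of Tsai--Wang \cite{TW} for the squared distance from a strongly stable minimal submanifold.

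\begin{lemma}\label{test}
Let $p$ be an interior point of a minimal hypersurface $\Sigma$, and let $z$ be a local signed distance from $\Sigma$. On a small ball about $p$ there is a smooth function $f$ with $\nabla f=0$ along $\Sigma$ and
\[
\tr_P\nabla^2f\geq z^2+|\nabla^Pz|^2
\]
for every tangent $n$-plane $P$ of $M$. Here $\nabla^P$ is the projection of the gradient to $P$.
\end{lemma}
\begin{proof}
Put $b=|\nabla^Pz|$ and let $e$ be a unit normal of $P$. The component of $e$ orthogonal to $\nabla z$ has length $b$. Since $\Delta z=0$ on $\Sigma$ and $\nabla^2z(\nabla z,\cdot)=0$, near $p$ we have
\[
|\tr_P\nabla^2z|=|\Delta z-\nabla^2z(e,e)|\leq C(|z|+b).
\]
Let $\lambda=1+4C+(2C+2)^2$ and $w=1+\lambda\dist(p,\cdot)^2$. On a small ball about $p$ we have $1\leq w\leq2$, $|\nabla w|\leq1$ and $\tr_P\nabla^2w\geq\lambda$. Then $f=wz^2$ satisfies
\begin{align*}
\tr_P\nabla^2f&=2wb^2+2wz\tr_P\nabla^2z+4z\langle\nabla^Pw,\nabla^Pz\rangle+z^2\tr_P\nabla^2w\\
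&\geq2b^2-(4C+4)|z|b+(\lambda-4C)z^2\ \geq\ b^2+z^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{orientable}
Let $\Sigma$ be a compact, connected, embedded free boundary minimal hypersurface. If $[\Sigma]$ is almost minimizing in an open set $U$ that meets $\Sigma$, then $\Sigma$ is orientable.
\end{proposition}
\begin{proof}
Shrink $U$ to a ball in the interior of $M$, centered at a point $p\in\Sigma$, such that Lemma \ref{test} holds on $U$ and $\Sigma\cap U$ is connected. Let $K$ be the closed concentric ball of half the radius. Take $T_i,\epsilon_i,\delta_i$ from Definition \ref{am}.

\emph{Step 1: the replacement of Pitts \cite{Pit}.} Among the ends of all $\delta_i$-chains from $T_i$ in $K$, there is one of least mass, which we call $S_i$. Indeed, the members of a minimizing sequence differ from $T_i$ by integral cycles in $K$ of bounded mass. So a subsequence converges in the flat norm. By lower semicontinuity of mass, the limit can be appended to one of the chains and is a minimizer. In particular $\M(S_i)\leq\M(T_i)$. The image of $S_i$ under a short flow supported in the interior of $K$ can also be appended to its chain. Hence $|S_i|$ is stationary in the interior of $K$.

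Pass to a subsequence with $|S_i|\to V^*$. Then $V^*=[\Sigma]$ outside $K$. Moreover, $V^*$ is stationary in $U$. If not, there are a flow $F_t$ compactly supported in $U$ and constants $c,\tau>0$ such that
\[
\M((F_t)_\#S_i)\leq\M(S_i)-ct\qquad\text{for $0\leq t\leq\tau$ and all large $i$.}
\]
Sampling this path finely prolongs the chain ending at $S_i$ to a $\delta_i$-chain from $T_i$ in $U$. This gives $c\tau\leq\epsilon_i$, which is false for large $i$.

\emph{Step 2: $V^*=[\Sigma]$.} Let $\zeta\in C_c^\infty(U)$ equal $1$ near $K$, and put $X=\zeta\nabla f$. Since $X$ vanishes along $\Sigma$, the part of $V^*$ outside $K$ does not contribute to $\delta V^*(X)$. By Lemma \ref{test},
\[
0=\delta V^*(X)\geq\int_{\{x\in K\}}\big(z^2+|\nabla^Pz|^2\big)\,dV^*(x,P).
\]
So $V^*$ is concentrated on the tangent planes of $\Sigma$. By the constancy theorem for stationary varifolds \cite[\S41]{Sim}, it is a constant multiple of $[\Sigma]$ in $U$. The constant is $1$, because it is $1$ in $U\setminus K$.

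\emph{Step 3: the limit current orients $\Sigma$.} In the interior of $K$, the stationary integral varifolds $|S_i|$ converge to a smooth hypersurface with multiplicity one. By Allard's regularity theorem \cite{All}, for large $i$ they are, in a fixed neighborhood of $p$, multiplicity one graphs converging to $\Sigma$ in $C^1$. As $S_i$ has no boundary there, it is the current of such a graph with one of its two orientations.

A subsequence of the $S_i$ therefore converges, in the interior of $M$, to an integer rectifiable current $S$ that has no boundary there, is supported in $\Sigma$, and has multiplicity one near $p$. By the constancy theorem for currents \cite[26.27]{Sim}, on each oriented coordinate ball of $\Sigma\setminus\partial\Sigma$ the current $S$ is a constant $\theta$ times the ball. Since $\Sigma$ is connected, $|\theta|=1$ on all of them. The local orientations for which $\theta=1$ agree on overlaps, and they orient $\Sigma$.
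\end{proof}

\section{Proof of the main theorem}\label{main proof}
\begin{proof}[Proof of Theorem \ref{main thm}]
Let $V$ be any varifold as in Theorem \ref{minmax}. By Proposition \ref{mult one}, $V=[\Sigma]$ with $\Sigma$ connected. Small annuli about a point of $\Sigma$ meet $\Sigma$, so $\Sigma$ is orientable by Proposition \ref{orientable}.

Let $\Gamma$ be any embedded orientable free boundary minimal hypersurface. Lemma \ref{width}, and Proposition \ref{one sheet} applied to a component of $\Gamma$, give
\[
\area(\Sigma)=\mathbf L(\Pi_M)\leq W\leq\area(\Gamma).
\]
Thus $\Sigma$ has least area. Taking $\Gamma=\Sigma$ shows that $W=\area(\Sigma)$, so the index of $\Sigma$ is at most one by Proposition \ref{one sheet}. It is at least one by \eqref{unstable}.
\end{proof}

\end{document}
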